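# Optimal Label Complexity for Active Learning with Surrogate Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study active learning with a classification-calibrated surrogate loss whose minimizer lies in a VC subgraph class, under Tsybakov noise with exponent $\alpha\in(0,1)$. The label complexity bound of Hanneke and Yang for this problem is linear in the disagreement coefficient $\theta$. We determine the minimax label complexity up to factors depending only on $\alpha$. The correct dependence on $\theta$ is constant for $\alpha<1/2$, logarithmic for $\alpha=1/2$, and $\theta^{2-1/\alpha}$ for $\alpha>1/2$. We also determine the label complexity when the unlabeled pool is only as large as the sample needed for passive learning. This restriction is free for $\alpha<1/2$, and otherwise multiplies the dimension by $\log\theta$. For the hinge, quadratic, exponential and logistic losses, the optimal rates are attained up to logarithmic factors by methods whose steps are convex programs whenever the class is convex.

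## 1. Introduction

Classifiers are judged by their error rate, but they are usually trained by minimizing a more tractable *surrogate* loss. In *active learning*, the learner also chooses which points of an unlabeled pool are to be labeled. It is then natural to ask how few labels suffice when the surrogate is well specified, meaning that its risk minimizer belongs to the function class.

Hanneke and Yang [13] gave a general analysis of this problem. Their method minimizes the surrogate risk on the region where the sign of the optimal function is still in doubt. Consider a class of dimension $d$ with disagreement coefficient $\theta$, under Tsybakov noise with parameters $(a,\alpha)$. For the standard losses, their Theorem 8 guarantees excess error rate $\varepsilon$ with probability $1-\delta$ after about
$$\theta\,a^2\varepsilon^{2\alpha-2}\,(d+\mathrm{Log}(1/\delta))$$
label requests, ignoring a logarithmic factor. Here $\mathrm{Log}\,x=\max\{\ln x,1\}$. The coefficient $\theta$ can be as large as $1/(a\varepsilon^\alpha)$, and the bound is then no better than passive learning.

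In this work we find the optimal bound. For every classification-calibrated loss, the minimax number of labels is of order $a^2\varepsilon^{2\alpha-2}$ times the following, where $L_\delta=\mathrm{Log}(1/\delta)$.

| | Unlimited pool | Pool of passive size |
|---|---|---|
| $\alpha<1/2$ | $d+L_\delta$ | $d+L_\delta$ |
| $\alpha=1/2$ | $(d+L_\delta)\,\mathrm{Log}\,\theta$ | $(d\,\mathrm{Log}\,\theta+L_\delta)\,\mathrm{Log}\,\theta$ |
| $\alpha>1/2$ | $(d+L_\delta)\,\theta^{2-1/\alpha}$ | $(d\,\mathrm{Log}\,\theta+L_\delta)\,\theta^{2-1/\alpha}$ |

No logarithmic factors are suppressed. The source of the improvement is that a region of disagreement should not be sampled uniformly. A point with $|\mathbb E[Y\mid X]|=\tau$ needs attention proportional to $1/\tau$, and the noise condition makes small values of $\tau$ rare. We give three ways to achieve this allocation without knowing $\tau$.

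### 1.1. Related Work

The bound of [13] builds on the calibration theory of [4] and on disagreement-based learning [2]. Later regression-based methods replace $\theta$ by a value-function coefficient $\theta_{\rm val}$. Zhu and Nowak [22] obtain $\tilde O(d\,\theta_{\rm val}\,\varepsilon^{2\alpha-2})$ labels. Ganju, Aiyer, Sriraman and Sridharan [7] obtain $\tilde O(d\,\theta_{\rm val}^{\alpha/(2-\alpha)}\varepsilon^{2\alpha-2})$ for convex classes, under a hypothesis weaker than well-specification. Gentile, Wang and Zhang [8] treat linear models, and nonlinear models with an eluder-type dimension. For $\alpha<1/2$ our bounds need no such parameter.

The closest results concern the $0$-$1$ loss. Hanneke and Yang [12] show that for $\alpha\le1/2$ the minimax label complexity of every nontrivial VC class is $a^2\varepsilon^{2\alpha-2}d$, up to factors polylogarithmic in $d/(\varepsilon\delta)$. For $\alpha>1/2$ they give bounds in terms of the star number. Their method uses a very large pool, and they leave open how many unlabeled samples suffice. We remove the polylogarithmic factors, identify the dependence on $\theta$, and determine what a pool of passive size can achieve. Our results do not subsume their bounds for classes of small star number. In the agnostic setting, Hanneke [10] removed $\theta$ from the leading term of the first-order bound.

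Several ideas below come from earlier work.

- Algorithm 1 uses importance weighting [5] and optimizes the query probabilities, as in Huang et al. [14] and especially Katz-Samuels et al. [16]. The Tsybakov-noise guarantees in those works are linear in $\theta$.
- Our analysis divides the space into dyadic noise levels. Hanneke, Wang and Xu [11] used this division to remove the logarithm from the passive rate.
- Algorithm 2 uses repeated queries [15] within cells of a discretization [12]. One of its steps is a form of learning from positive examples [6].
- Algorithm 3 adds to the method of [13] a margin rule of the kind used in [3, 8, 18].
- The confidence term in our lower bound follows the change-of-measure arguments of [15, 19].

## 2. Definitions

Let $(X_i,Y_i)$ be i.i.d. copies of $(X,Y)\in\mathcal X\times\{-1,+1\}$, and let $P$ be the law of $X$. Write
$$\eta(x)=\mathbb P(Y=1\mid X=x),\qquad \mu=2\eta-1,\qquad \tau=|\mu|,$$
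and set $\mathrm{sign}(0)=1$. The excess error rate of a real function $f$ is
$$\mathcal E(f)=\mathbb E\big[\tau\,\mathbb 1\{\mathrm{sign} f\ne\mathrm{sign}\,\mu\}\big].$$
A learner sees the $X_i$ and requests labels sequentially. It has a *pool of size $u$* if it sees only $X_1,\dots,X_u$. It *succeeds with $n$ labels* if, with probability at least $1-\delta$, it makes at most $n$ requests and returns $\hat h$ with $\mathcal E(\hat h)\le\varepsilon$. Throughout, $\varepsilon\in(0,1)$ and $\delta\in(0,1/4)$. As in [13], we assume all quantities are measurable.

### 2.1. Surrogate Losses

For a loss $\ell:[-\infty,\infty]\to[0,\infty]$ that is finite on $\mathbb R$, let $C_\eta(z)=\eta\ell(z)+(1-\eta)\ell(-z)$. As in [13], we suppose the infimum over $z$ is attained at some $z^\star(\eta)$, and we put $f^\star=z^\star\circ\eta$. The loss is *classification-calibrated* if, for every $\eta\neq1/2$, the infimum over $\{z:z(2\eta-1)\le0\}$ is strictly larger. All losses below are classification-calibrated.

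For a function class $\mathcal F$, let $\mathcal G_{\mathcal F}=\{(x,y)\mapsto\ell(yf(x)):f\in\mathcal F\}$. We write $\mathrm{vc}$ for the VC subgraph dimension. For a set $V$ of functions, $\mathrm{DIS}(V)$ is the set of points at which two members of $V$ differ in sign.

### 2.2. Noise Conditions and the Disagreement Coefficient

The next two conditions are Conditions 3 and 4 of [13], the first restated in terms of sets.

**Condition 1.** For some $a\ge1$ and $\alpha\in(0,1)$, every measurable $A$ has $P(A)\le a\,(\mathbb E[\tau\mathbb 1_A])^\alpha$.

**Condition 2.** For some $b\ge1$ and $\beta\in[0,1]$, every $g$ with $\inf_{f\in\mathcal F}f\le g\le\sup_{f\in\mathcal F}f$ pointwise satisfies
$$\mathbb E\big(\ell(Yg(X))-\ell(Yf^\star(X))\big)^2\le b\,\big(\mathbb E[\ell(Yg(X))-\ell(Yf^\star(X))]\big)^\beta .$$

Only Theorem 8 uses Condition 2. Let $\mathrm B(\rho)=\{f\in\mathcal F:P(\mathrm{sign} f\ne\mathrm{sign} f^\star)\le\rho\}$. Given $d,\theta\ge1$, call a problem *admissible* if

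- $f^\star\in\mathcal F$ and $\mathrm{vc}(\mathcal G_{\mathcal F})\le d$;
- Condition 1 holds;
- $P(\mathrm{DIS}(\mathrm B(\rho)))\le\theta\rho$ for all $\rho>a\varepsilon^\alpha$.

The last requirement says that the disagreement coefficient $\theta(a\varepsilon^\alpha)$ of [13] is at most $\theta$. Define
$$\nu=\frac{\alpha}{1-\alpha},\qquad G(\theta)=\begin{cases}1&\alpha<1/2,\\ \mathrm{Log}\,\theta&\alpha=1/2,\\ \theta^{2-1/\alpha}&\alpha>1/2.\end{cases}$$
Note that $2-1/\alpha=1-1/\nu$. Unless stated otherwise, $\lesssim$, $\gtrsim$ and $\asymp$ hide factors depending only on $\alpha$.

The following lemma is proved in Section 5.

**Lemma 3.** From $\ell$ and $\mathcal F$ one can define a class $\mathcal H$ of $\{-1,+1\}$-valued functions such that, in every admissible problem, $\mathrm{vc}(\mathcal H)\le d$, $\mathrm{sign}(\mathcal H)\subseteq\mathrm{sign}(\mathcal F)$, and some $h^\star\in\mathcal H$ equals $\mathrm{sign}\,\mu$ almost surely. For the hinge loss, the $[-1,1]$-valued class $\mathcal H=\{f\in\mathcal F:|f|\le1\}$ has the same three properties.

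## 3. Three Ways to Allocate the Label Requests

Each method runs in stages $k=0,\dots,K$, where $K=\lceil\log_2(2/\varepsilon)\rceil$. We write
$$\varepsilon_k=2^{-k},\qquad r_k=a\varepsilon_k^\alpha,\qquad \gamma_k=\varepsilon_k/r_k\le1,\qquad s_k=\ln(12\cdot2^{K-k}/\delta).$$

### 3.1. Optimizing the Query Probabilities

The first method accepts either class $\mathcal H$ from Lemma 3. It uses the loss $(1-yf)/2$, which is the $0$-$1$ loss for binary $f$ and half the hinge loss for $|f|\le1$.

Given $V\subseteq\mathcal H$, indices $I$ and $q\in(0,1]^I$, let $Q_i\sim\mathrm{Bernoulli}(q_i)$ and uniform signs $\xi_i$ be independent. With the $X_i$ held fixed, define
$$W(q)=\mathbb E\sup_{f,g\in V}\sum_{i\in I}\xi_i\frac{Q_i}{q_i}\frac{f(X_i)-g(X_i)}2,\qquad v(q)=\sup_{f,g\in V}\sum_{i\in I}\frac{(f(X_i)-g(X_i))^2}{4q_i},$$
$$\hat T(q)=c_0\Big(2W(q)+\sqrt{s_kv(q)}+s_k\max_{i\in I}q_i^{-1}\Big).$$
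Here $c_0$ is the constant of Lemma 9, and $\hat T=0$ if $I$ is empty. None of these quantities involves the labels at the indices in $I$.

> **Algorithm 1.** Start with $V=\mathcal H$. For $k=0,\dots,K$:
>
> 1. Take $m_k=\lfloor2^{-(K-k)/2}u/4\rfloor$ new points. Let $I$ index those in $\mathrm{DIS}(V)$.
> 2. Choose $q$ minimizing $\sum_iq_i$ subject to $\hat T(q)\le\varepsilon_km_k/8$. If there is none, skip the stage.
> 3. Draw the $Q_i$, and request $Y_i$ whenever $Q_i=1$.
> 4. With $\hat L(f)=\sum_{i\in I}\frac{Q_i}{q_i}\frac{1-Y_if(X_i)}2$, set $V\leftarrow\{f\in V:\hat L(f)-\inf_V\hat L\le\varepsilon_km_k/8\}$.
>
> Return any member of $V$.

The method never estimates $\tau$. The analysis shows that probabilities roughly proportional to $1/\tau$ are feasible in Step 2, so the minimizer costs no more than they do.

### 3.2. Searching for Mistakes

The second method uses an unlimited pool and the binary class $\mathcal H$. It first forms a finite class $\mathcal H'$ by keeping one member of $\mathcal H$ for each labeling realized on a large unlabeled sample. A *cell* is a maximal set on which every member of $\mathcal H'$ is constant. A second large unlabeled sample gives an estimate $\hat P$ of the cell probabilities.

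Let $\hat h$ be constant on cells. A *walk at $x$* starts at $1$. Each step finds the next unseen point in the cell of $x$, requests its label $Y$, and adds $-\hat h(x)Y$. The walk stops at $0$ or at a barrier $M$, and $x$ is *flagged* if it stops at $M$.

> **Algorithm 2.** Start with any $\hat h\in\mathcal H'$. For $k=0,\dots,K$:
>
> 1. Let $V=\{f\in\mathcal H':\hat P(f\ne\hat h)\le3r_k\}$ and $U=\bigcup_{f\in V}\{f\ne\hat h\}$.
> 2. Take $\lceil C_2(d+s_k)/\varepsilon_k\rceil$ new points. At each one in $U$, run a walk with $M=1+\lceil C_1/\gamma_k\rceil$.
> 3. Among the sets $\{f\ne\hat h\}$ with $f\in V$, let $R$ contain the most flagged points.
> 4. Take $\lceil C_2(d+s_k)/(\varepsilon_k\gamma_k)\rceil$ new points and request the labels of those in $R$. Let $g\in\mathcal H'$ make the fewest mistakes on them. Replace $\hat h$ by $g$ on $R$.
>
> Return $\hat h$.

Where $\hat h$ is right, a walk costs about $1/\tau$ labels. Where it is wrong, the point is flagged with probability about $\tau$. The flags therefore sample the excess error of $\hat h$, and $O(d+s_k)$ of them locate most of it.

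### 3.3. Using the Magnitude of the Surrogate Fit

For a convex loss, let
$$\psi(t)=\ell(0)-\inf_zC_{(1+t)/2}(z),\qquad B(z)=\frac{\ell(-z)-\ell(z)}2 .$$
The function $\psi$ is the transform of [4]. Suppose $\psi(t)\asymp t^p$ on $[0,1]$ for some $p>1$. Put
$$\Psi=\varepsilon\,(\varepsilon^{1-\alpha}/a)^{p-1},\qquad N=d\,\mathrm{Log}(1/\Psi)+\mathrm{Log}(1/\delta),\qquad\omega_j=2^j\psi(2^{-j}).$$
Up to a constant factor, $\Psi$ is the quantity $\Psi_\ell(\varepsilon)$ of [13].

> **Algorithm 3.** Start with $V=\mathcal F$. For $k=0,\dots,K$, set $U=\mathrm{DIS}(V)$ and $J=\lceil\log_2(1/\gamma_k)\rceil$. For $j=0,\dots,J$:
>
> 1. Let $\Gamma_j=\varepsilon_k\omega_j/(C_1(J+2-j)^2)$. Take $m=\lceil C_2b\,\Gamma_j^{\beta-2}N\rceil$ new points and request the labels of those in $U$.
> 2. With $\hat R(f)=m^{-1}\sum_{X_i\in U}\ell(Y_if(X_i))$, set $V\leftarrow\{f\in V:\hat R(f)-\inf_V\hat R\le\Gamma_j\}$.
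> 3. Pick $\hat f_j\in V$ and set $U\leftarrow\{x\in U:|B(\hat f_j(x))|\le\omega_j/2\}$.
>
> Return any member of $V$.

Step 3 discards a point once the fitted value there is large, even if members of $V$ still disagree about its sign.

## 4. Main Results

### 4.1. The Minimax Label Complexity

**Theorem 4.** There is a constant $c=c(\alpha)$ such that the following holds. In every admissible problem, if
$$u\ge c\,a\varepsilon^{\alpha-2}(d+\mathrm{Log}(1/\delta)),$$
then Algorithm 1 uses a pool of size $u$ and succeeds with $n$ labels, where
$$n\lesssim a^2\varepsilon^{2\alpha-2}\times\begin{cases}d+\mathrm{Log}(1/\delta)&\alpha<1/2,\\ G(\theta)\,(d\,\mathrm{Log}\,\theta+\mathrm{Log}(1/\delta))&\alpha\ge1/2.\end{cases}$$

The required $u$ is the optimal passive sample size [11]. The algorithm is not told $a$, $\alpha$, $d$ or $\theta$. Unlike Theorem 8 of [13], the result needs neither Condition 2 nor a bounded loss. For $\alpha<1/2$ and the $0$-$1$ loss, it matches up to a constant the lower bound that [12] proves for every nontrivial VC class.

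**Theorem 5.** With suitable constants $C_1,C_2$ and sufficiently large preliminary samples, Algorithm 2 succeeds in every admissible problem with
$$n\lesssim a^2\varepsilon^{2\alpha-2}\,G(\theta)\,(d+\mathrm{Log}(1/\delta))$$
labels.

Both theorems are optimal.

**Theorem 6.** For each $\alpha\in(0,1)$ there is $c'>0$ with the following property. Let $\ell$ be any classification-calibrated loss, and let $a\ge3$, $d\ge2$, $\delta\le1/8$ and $1\le\theta\le c'/(a\varepsilon^\alpha)$. There is a finite family of admissible problems, with a common $\mathcal F$ and $P$, such that any learner succeeding on all of them with $n$ labels satisfies the following.

(i) $n\gtrsim a^2\varepsilon^{2\alpha-2}\,G(\theta)\,(d+\mathrm{Log}(1/\delta))$.

(ii) If $\alpha\ge1/2$ and the pool has size $u\le c''\sqrt\theta\,a\varepsilon^{\alpha-2}(d+\mathrm{Log}(1/\delta))$, then
$$n\gtrsim a^2\varepsilon^{2\alpha-2}\,G(\theta)\,(d\,\mathrm{Log}\,\theta+\mathrm{Log}(1/\delta)).$$
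Here $c''$ is arbitrary, and the implied constant also depends on it.

The disagreement coefficient never exceeds $\max\{1,1/(a\varepsilon^\alpha)\}$. So for small $\varepsilon$, Theorem 6 covers its whole range up to a constant factor. In particular, for $\alpha>1/2$ and no restriction on $\theta$, the minimax label complexity with an unlimited pool is of order $a^{1/\alpha}(d+\mathrm{Log}(1/\delta))/\varepsilon$.

### 4.2. Methods Based on Convex Optimization

The preceding theorems place no restriction on computation. We now retain the computational purpose of the surrogate.

For the hinge loss, let $N_k=d\,\mathrm{Log}(u/\varepsilon)+s_k$. In stage $k$ of Algorithm 1, pick $f_0\in V$, let $h=\mathrm{sign} f_0$, and replace the constraint in Step 2 by
$$\frac{CN_k}{\varepsilon_km_k}\le q_i\le1,\qquad\sum_{i\in I}\frac{1-f(X_i)h(X_i)}{2q_i}\le\frac{(\varepsilon_km_k)^2}{CN_k}\quad\text{for all }f\in V.\tag{1}$$
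This is a convex program in $q$. A violated constraint is found by maximizing a linear function over $V$.

**Theorem 7.** Let $\ell$ be the hinge loss and $N'=d\,\mathrm{Log}(u/\varepsilon)+\mathrm{Log}(1/\delta)$. For suitable constants $C$ and $c$, if $u\ge c\,a\varepsilon^{\alpha-2}N'$, then Algorithm 1 with (1) succeeds in every admissible problem with $n\lesssim a^2\varepsilon^{2\alpha-2}G(\theta)N'$ labels.

**Theorem 8.** Let $\ell$ be convex with $\psi(t)\asymp t^p$ for some $p>1$, and let $\bar\ell=1\vee\sup_{f\in\mathcal F,x,y}\ell(yf(x))<\infty$. Put $\zeta=(p-1)(2-\beta)$. In every admissible problem satisfying Condition 2, Algorithm 3 with suitable $C_1,C_2$ uses a pool of size $u\lesssim b\Psi^{\beta-2}N$ and succeeds with
$$n\lesssim a\varepsilon^\alpha\,b\,\Psi^{\beta-2}N\times\begin{cases}1&\zeta>\nu,\\ \theta^{1-\zeta/\nu}\,\mathrm{Log}^5\theta&\zeta\le\nu\end{cases}$$
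labels. Here the constants may also depend on $\ell$ and $\bar\ell$.

Apart from the logarithm in $N$, this is the bound of [13] with the displayed factor in place of $\theta$. For the quadratic, exponential and logistic losses on a uniformly bounded class, $p=2$, $\beta=1$ and $b$ is a constant [4]. Then $\zeta=1$, and Theorem 8 matches Theorem 6 up to logarithmic factors for every $\alpha$.

When $\mathcal F$ is convex, the sets $V$ in Theorems 7 and 8 are convex. Membership in $\mathrm{DIS}(V)$ is decided by two convex feasibility problems, as in [13], and every other optimization is a convex program.

Three limitations should be noted. First, we do not improve on [13] at $\alpha=1$. Second, we use Condition 1 for all sets, whereas [13] also allows a weaker version restricted to $\mathcal F$. Third, we do not show that convex optimization attains the rates of Theorems 4 and 5 without extra logarithms.

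## 5. General Lemmas

We use two standard facts about empirical processes.

**Lemma 9.** Let $Z_1,\dots,Z_m$ be independent, and let $\Delta=\sup_{g\in\mathcal G}|\sum_i(g(Z_i)-\mathbb Eg(Z_i))|$.

(a) (Talagrand's inequality; see [17].) Suppose $|g|\le\bar w$ and $\sum_i\mathbb Eg(Z_i)^2\le v$ for all $g\in\mathcal G$. There is a universal $c_0$ such that, for every $s\ge1$, with probability at least $1-e^{-s}$,
$$\Delta\le c_0(\mathbb E\Delta+\sqrt{vs}+\bar ws).$$
By integrating the tail, $(\mathbb E\Delta^s)^{1/s}\lesssim\mathbb E\Delta+\sqrt{vs}+\bar ws$.

(b) ([9]; also [21, Theorem 2.1] with the covering bound for VC subgraph classes.) Suppose the $Z_i$ are identically distributed and $\mathcal G=\{w(g-g_0):g\in\mathcal G_0\}$. Suppose $\mathrm{vc}(\mathcal G_0)\le d$, $|g|,|g_0|\le1$ and $|w|\le\bar w$. If every member of $\mathcal G$ has second moment at most $\sigma^2$, and $\mathbb Ew^2\le\chi\sigma^2$, then
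$$\mathbb E\Delta\lesssim\sigma\sqrt{md\,\mathrm{Log}\,\chi}+\bar w\,d\,\mathrm{Log}\,\chi .$$

**Lemma 10.** Fix a stage $k$ of an admissible problem, and write $r=r_k$, $\gamma=\gamma_k$ and $\bar t=\gamma\theta^{1/\nu}$.

(a) $P(\tau\le t)\le r(t/\gamma)^\nu$ for all $t>0$.

(b) If $\mathrm{sign}(V)\subseteq\mathrm{sign}(\mathcal F)$ and $\mathcal E\le4\varepsilon_k$ on $V$, then $P(\mathrm{DIS}(V))\le4\theta r$.

(c) If $P(U)\lesssim\theta r$, and a function $\tau'\ge0$ has $P(\tau'\le t)\lesssim r(t/\gamma)^\nu$ for all $t\ge\gamma$, then
$$\mathbb E\frac{\mathbb 1_U}{(\tau'\vee\gamma)\wedge\bar t}\lesssim\frac{r}{\gamma}\,G(\theta).$$

*Proof.* For (a), Condition 1 gives $P(\tau\le t)\le a(tP(\tau\le t))^\alpha$, and $a^{1/(1-\alpha)}=r\gamma^{-\nu}$.

For (b), Condition 1 places the signs of $V$ in the ball of radius $a(4\varepsilon_k)^\alpha$. This radius exceeds $a\varepsilon^\alpha$ and is at most $4r$.

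For (c), sum over the integers $l\ge0$ with $2^l\le\theta^{1/\nu}$. The expectation is at most
$$\frac{P(U)}{\bar t}+\sum_l\frac{P(\tau'<2^{l+1}\gamma)}{2^l\gamma}\lesssim\frac r\gamma\Big(\theta^{1-1/\nu}+\sum_l2^{l(\nu-1)}\Big)\lesssim\frac r\gamma G(\theta).\qquad\square$$

*Proof of Lemma 3.* Condition 1 gives $\mu\ne0$ almost surely. For the hinge loss, $f^\star=\mathrm{sign}\,\mu$ almost surely and $\ell(f)=1-f$ when $|f|\le1$, so the claim follows.

In general, let $Z^\star$ be the range of $z^\star$, and let $\mathcal H=\{\mathrm{sign} f:f\in\mathcal F,\ f(\mathcal X)\subseteq Z^\star\}$. This class contains $\mathrm{sign} f^\star$, so only its dimension needs proof. Let $z_0=z^\star(1/2)$ and $H=C_{1/2}(z_0)$. Suppose $z_0\ge0$; the other case is symmetric.

Take $\eta<1/2$ and $z=z^\star(\eta)$. Calibration gives $C_\eta(z)<C_\eta(z_0)$, and hence
$$C_\eta(z)<\tfrac12\big(C_\eta(z_0)+C_\eta(-z_0)\big)=H.$$
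Now $C_\eta(\cdot)=(1-2\eta)\ell(-\,\cdot)+2\eta\, C_{1/2}(\cdot)$ and $C_{1/2}(z)\ge H$. It follows that $\ell(-z)<\min\{\ell(-z_0),H\}$.

For $\eta>1/2$, the same argument gives $\ell(z)<H$, and so $\ell(-z)>H$. Thus for $z\in Z^\star$, we have $z\ge0$ exactly when $\ell(-z)\ge\min\{\ell(-z_0),H\}$. So $\mathcal H$ is obtained by thresholding members of $\mathcal G_{\mathcal F}$ at a fixed level, and $\mathrm{vc}(\mathcal H)\le d$. $\square$

## References

1. M. Anthony and P. Bartlett. *Neural Network Learning: Theoretical Foundations*. Cambridge, 1999.
2. M.-F. Balcan, A. Beygelzimer and J. Langford. Agnostic active learning. *JCSS*, 2009.
3. M.-F. Balcan, A. Broder and T. Zhang. Margin based active learning. *COLT*, 2007.
4. P. Bartlett, M. Jordan and J. McAuliffe. Convexity, classification, and risk bounds. *JASA*, 2006.
5. A. Beygelzimer, S. Dasgupta and J. Langford. Importance weighted active learning. *ICML*, 2009.
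6. F. Denis. PAC learning from positive statistical queries. *ALT*, 1998.
7. A. Ganju, S. Aiyer, V. Sriraman and K. Sridharan. Active learning via regression beyond realizability. arXiv:2506.00316.
8. C. Gentile, Z. Wang and T. Zhang. Fast rates in pool-based batch active learning. arXiv:2202.05448.
9. E. Giné and V. Koltchinskii. Concentration inequalities and asymptotic results for ratio type empirical processes. *Ann. Probab.*, 2006.
10. S. Hanneke. Agnostic active learning is always better than passive learning. *NeurIPS*, 2025.
11. S. Hanneke, H. Wang and M. Xu. Optimal learning under Tsybakov noise. arXiv:2608.08416.
12. S. Hanneke and L. Yang. Minimax analysis of active learning. *JMLR*, 2015.
13. S. Hanneke and L. Yang. Surrogate losses in passive and active learning. arXiv:1207.3772; *Electron. J. Stat.*, 2019.
14. T.-K. Huang, A. Agarwal, D. Hsu, J. Langford and R. Schapire. Efficient and parsimonious agnostic active learning. *NeurIPS*, 2015.
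15. M. Kääriäinen. Active learning in the non-realizable case. *ALT*, 2006.
16. J. Katz-Samuels, J. Zhang, L. Jain and K. Jamieson. Improved algorithms for agnostic pool-based active classification. *ICML*, 2021.
17. P. Massart. About the constants in Talagrand's concentration inequalities for empirical processes. *Ann. Probab.*, 2000.
18. S. Minsker. Plug-in approach to active learning. *JMLR*, 2012.
19. M. Raginsky and A. Rakhlin. Lower bounds for passive and active learning. *NeurIPS*, 2011.
20. A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
21. A. van der Vaart and J. Wellner. A local maximal inequality under uniform entropy. *Electron. J. Stat.*, 2011.
22. Y. Zhu and R. Nowak. Efficient active learning with abstention. arXiv:2204.00043.

## Appendix A. Analysis of Algorithm 1

In Appendices A, B and D, we condition on everything preceding stage $k$ and omit the subscript on $r,\gamma,m,s$. Implied constants do not depend on a large constant $C$, $C_1$ or $C_2$ until that constant has been fixed.

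### A.1. Proof of Theorem 4

Let $U=\mathrm{DIS}(V)$, $t=\tau\vee\gamma$ and $D_f=|f-h^\star|/2=(1-fh^\star)/2$. We show by induction that, at the start of stage $k$,
$$h^\star\in V,\qquad\mathbb E[\tau D_f\mathbb 1_U]\le\varepsilon_k\quad\text{for all }f\in V.\tag{2}$$
This is trivial for $k=0$. Under (2), a member of $V$ can have the wrong sign only in $U$, and there $D_f\ge1/2$. Hence $\mathcal E\le2\varepsilon_k$ on $V$, and (2) for $k=K+1$ gives the required accuracy.

Assume (2). Lemma 10 gives $P(U)\le4\theta r$ and
$$\mathbb E[tD_f\mathbb 1_U]\le\varepsilon_k+\gamma P(\tau\le\gamma)\le2\varepsilon_k.$$
The hypothesis on $u$ makes $m$ an arbitrarily large multiple of $(d+s)/(\varepsilon_k\gamma)$. Indeed, $1/(\varepsilon_k\gamma_k)$ at least halves when $k$ decreases by one, while $s_k$ grows only additively.

*Step 1: the pool is representative.* Since $1/\gamma\ge\varepsilon_k^{\alpha-1}\gtrsim\mathrm{Log}(1/\varepsilon_k)$, the number $m$ is a large multiple of $(d\,\mathrm{Log}(1/\varepsilon_k)+s)/\varepsilon_k$. Apply Lemma 9 with $\sigma^2=2\varepsilon_k$ and $\chi=1/\varepsilon_k$. With probability at least $1-2e^{-s}$, all $f\in V$ satisfy
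$$\Big|\frac1m\sum_{i\in I}(\tau D_f)(X_i)-\mathbb E[\tau D_f\mathbb 1_U]\Big|\le\frac{\varepsilon_k}8,\qquad\frac1m\sum_{i\in I}(tD_f)(X_i)\le3\varepsilon_k.\tag{3}$$

*Step 2: any feasible $q$ advances the induction.* Condition on the pool, and let $L(f)=\mathbb E\hat L(f)$. Then
$$L(f)-L(h^\star)=\sum_{i\in I}(\tau D_f)(X_i)\ge0.$$
By symmetrization and Lemma 9(a), with probability at least $1-e^{-s}$,
$$\sup_{f,g\in V}\big|\hat L(f)-\hat L(g)-L(f)+L(g)\big|\le\hat T(q)\le\varepsilon_km/8.$$
So $h^\star$ survives the update, and every survivor has $L(f)-L(h^\star)\le\varepsilon_km/4$. By (3), every survivor has $\mathbb E[\tau D_f\mathbb 1_U]\le\varepsilon_k/2$. Since $U$ can only shrink, (2) holds for $k+1$.

*Step 3: a cheap feasible $q$ exists.* Let $l(x)=\lfloor\log_2(t(x)/\gamma)\rfloor$ and $\bar t=\gamma\theta^{1/\nu}$. Define
$$\lambda=\frac C{\varepsilon_k}\min\Big\{\frac{(d+s)(l+1)^5}t,\ \frac{d\,\mathrm{Log}\,\theta+s}{t\wedge\bar t}\Big\},\qquad q_i^*=\frac{\lambda(X_i)}m.$$
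We have $\lambda\lesssim C(d+s)/(\varepsilon_k\gamma)$, so $q_i^*\le1$ once $c$ is large relative to $C$. Also $\lambda\ge Cs/(\varepsilon_kt)$.

For $A\subseteq U$, let
$$\Delta_A=\sup_{f\in V}\Big|\sum_{i:X_i\in A}\xi_i\frac{Q_i}{q_i^*}\frac{f(X_i)-h^\star(X_i)}2\Big|,\qquad Q_i\sim\mathrm{Bernoulli}(q_i^*).$$
Because $\lambda$ is a fixed function of $x$, this is an i.i.d. empirical process when the pool is regarded as random.

Suppose that $\lambda=CN_A/(\varepsilon_k\varphi)$ on $A$, for a number $N_A$ and a function $\varphi\le t$. Then Lemma 9(b) applies with
$$\sigma^2=\frac{2m\varepsilon_k^2}{CN_A},\qquad\bar w=\frac{m\varepsilon_k}{CN_A},\qquad\chi=\frac{\mathbb E[\varphi\mathbb 1_A]}{\varepsilon_k}.$$
It gives $\mathbb E\Delta_A\lesssim m\varepsilon_k(\sqrt y+y)$, where $y=d\,\mathrm{Log}\,\chi/(CN_A)$. We apply this to a partition of $U$.

- For each $l$, take the points of level $l$ at which the first term attains the minimum. Lemma 10(a) gives $\chi\le2^{(l+1)(1+\nu)}$, so $y\lesssim C^{-1}(l+1)^{-4}$.
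- On the rest of $U$, we have $\chi\le\bar tP(U)/\varepsilon_k\le4\theta^{1+1/\nu}$, so $y\lesssim C^{-1}$.

Summing gives $\mathbb E\Delta_U\lesssim m\varepsilon_k/\sqrt C$. Next apply Lemma 9(a) with $v=2m^2\varepsilon_k^2/(Cs)$ and $\bar w=m\varepsilon_k/(Cs)$. This gives $(\mathbb E\Delta_U^s)^{1/s}\lesssim m\varepsilon_k/\sqrt C$.

Now $W(q^*)\le2\,\mathbb E[\Delta_U\mid\text{pool}]$. By Jensen's and Markov's inequalities, $W(q^*)\lesssim m\varepsilon_k/\sqrt C$ with probability at least $1-e^{-s}$. Moreover $(f-g)^2/4\le D_f+D_g$, so (3) gives $v(q^*)\le6m^2\varepsilon_k^2/(Cs)$. Finally, $s/q_i^*\le m\varepsilon_k/C$. Hence $q^*$ is feasible for large $C$, which we now fix.

*Step 4: the number of labels.* The chosen $q$ has $\sum_iq_i\le\sum_iq_i^*$. By two Chernoff bounds, with probability at least $1-2e^{-s}$ the stage requests $O(\mathbb E[\lambda\mathbb 1_U]+s)$ labels. Recall that $r/(\varepsilon_k\gamma)=\gamma^{-2}$.

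If $\alpha<1/2$, then $\nu<1$. The first term of $\lambda$ and Lemma 10(a) give
$$\mathbb E[\lambda\mathbb 1_U]\lesssim\frac{d+s}{\gamma^2}\sum_l(l+1)^52^{l(\nu-1)}\lesssim\frac{d+s}{\gamma^2}.$$
For any $\alpha$, the second term and Lemma 10(c) give
$$\mathbb E[\lambda\mathbb 1_U]\lesssim\gamma^{-2}G(\theta)(d\,\mathrm{Log}\,\theta+s).$$
Since $\gamma_k^{-2}=a^2\varepsilon_k^{2\alpha-2}$ grows geometrically in $k$, the sum over stages is within a constant factor of its last term. The total failure probability is at most $\sum_k6e^{-s_k}\le\delta$. Also $\sum_km_k\le u$. $\square$

### A.2. Proof of Theorem 7

Step 1 above is unchanged. We first show that (1) implies $\hat T(q)\le\varepsilon_km/8$, so that Step 2 also applies.

Since $(f-g)^2/4\le(1-fh)/2+(1-gh)/2$, the constraints (1) give
$$v(q)\le\frac{2(\varepsilon_km)^2}{CN_k},\qquad\frac1{q_i}\le\frac{\varepsilon_km}{CN_k}.$$
On the $m$ pool points, $V$ has a sup-norm cover of radius $\varepsilon_k/C$ whose log-cardinality is $O(N_k\,\mathrm{Log}\,C)$ [1, Theorem 12.2]. Passing to this cover changes $W(q)$ by at most $m\varepsilon_k/C$, because $\mathbb E[Q_i/q_i]=1$. Bernstein's inequality with a union bound over the cover gives $W(q)\lesssim\varepsilon_km\sqrt{\mathrm{Log}(C)/C}$. This proves the implication for large $C$.

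For feasibility, take $q_i^*=9CN_k/(\varepsilon_km\,t(X_i))$, which is at most $1$ when $c$ is large. We have $(1-fh)/2\le D_f+2D_{f_0}$, so (3) shows that $q^*$ satisfies (1). By Lemma 10(c), the expectation of $\sum_{i\in I}q_i^*$ is $O(\gamma^{-2}G(\theta)N_k)$. The proof ends as in Step 4. $\square$

## Appendix B. Proof of Theorem 5

*The cells.* Let $\xi=\varepsilon_K/C_2$. Take the preliminary samples large enough that, with probability at least $1-\delta/3$, two things hold. First, some $h'\in\mathcal H'$ has $P(h'\ne h^\star)\le\xi$; this follows from the VC bound. Second, $\hat P$ is within $\xi$ of $P$ on every union of cells.

Let $\bar\mu(x)$ be the mean label in the cell of $x$, and put $\bar\tau=|\bar\mu|$ and $\bar h=\mathrm{sign}\,\bar\mu$. Every classifier $g$ that is constant on cells has
$$\mathcal E(g)=\mathcal E(\bar h)+\mathbb E[\bar\tau\mathbb 1\{g\ne\bar h\}].$$
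Taking $g=h'$ shows that $\mathcal E(\bar h)\le\xi$ and $\mathbb E[\bar\tau\mathbb 1\{h'\ne\bar h\}]\le\xi$.

Let $A$ be a union of cells. Apply Condition 1 to the errors of $\bar h$, and to the errors of $\bar h$ flipped on $A$. This gives $P(A)\le2a(\xi+\mathbb E[\bar\tau\mathbb 1_A])^\alpha$. Taking $A=\{\bar\tau\le t\}$, we obtain in every stage
$$P(\bar\tau\le t)\lesssim r(t/\gamma)^\nu\qquad(t\ge\gamma).\tag{4}$$

*The walks.* Suppose $\mathcal E(\hat h)\le\varepsilon_k$ at the start of stage $k$. We show that the stage halves this bound.

Condition 1 gives $P(\hat h\ne h^\star)\le r$, and $\xi\le r$. Hence $h'\in V$, and every $f\in V$ has $P(f\ne\hat h)\le4r$. So $V$ lies within distance $5r$ of $h^\star$, and $P(U)\le6\theta r$. Let $S=\{\hat h\ne\bar h\}$. Then $P(S)\le2r$ and $\mathbb E[\bar\tau\mathbb 1_S]\le\varepsilon_k$.

A walk has drift $\lambda=\bar\tau$ on $S$ and $\lambda=-\bar\tau$ off $S$. By the gambler's ruin formula, the probability of a flag is
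$$\phi=\Big(\sum_{i=0}^{M-1}\varrho^i\Big)^{-1},\qquad\varrho=\frac{1-\lambda}{1+\lambda}.$$
On $S$, we have $\phi=1-\varrho+\varrho^M\phi$, which gives
$$\bar\tau\le\phi\le2\bar\tau+1/M.$$
Off $S$, we have $\varrho\ge e^{2\bar\tau}$, so the arithmetic–geometric mean inequality gives
$$\phi\le M^{-1}e^{-\bar\tau(M-1)}\le M^{-1}e^{-\bar\tau/\gamma}.$$

Let $\Phi(A)=\mathbb E[\phi\mathbb 1_{A\cap U}]$. By (4), $\mathbb Ee^{-\bar\tau/\gamma}\lesssim r$. Since $r/M\le\varepsilon_k/C_1$, it follows that $\Phi(S^c)\lesssim\varepsilon_k/C_1$ and $\Phi(\mathcal X)\lesssim\varepsilon_k$.

Let $S'=\{h'\ne\hat h\}$, which is contained in $U$. Since $S\setminus S'\subseteq\{h'\ne\bar h\}$,
$$\Phi(S'^c)\le\Phi(S^c)+2\xi+2r/M\lesssim\xi+\varepsilon_k/C_1.$$

*Accuracy.* Apply Lemma 9 with $w$ the flag indicator, $\sigma^2\asymp\varepsilon_k$ and $\chi=1$. With probability at least $1-e^{-s}$, the empirical flag frequencies of all sets $\{f\ne\hat h\}$, $f\in V$, are within $O(\varepsilon_k/\sqrt{C_2})$ of their $\Phi$-values. Hence
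$$\Phi(R^c)\le\Phi(S'^c)+O(\varepsilon_k/\sqrt{C_2}).$$
Using $\phi\ge\bar\tau$ on $S$, and $S\setminus U\subseteq\{h'\ne\bar h\}$, we get
$$\mathbb E[\bar\tau\mathbb 1_{S\setminus R}]\le\Phi(R^c)+\xi.$$

Next, $P(R)\le4r$ and $r\gamma=\varepsilon_k$. Apply Lemma 9 in Step 4 with $w=Y\mathbb 1_R$, $\sigma^2\asymp r$ and $\chi=1$. With probability at least $1-e^{-s}$, the error of $g$ on $R$ exceeds that of $h'$ by at most $O(\varepsilon_k/\sqrt{C_2})$. Altogether, the new classifier has excess error
$$O\big(\xi+\varepsilon_k/C_1+\varepsilon_k/\sqrt{C_2}\big).$$
This is at most $\varepsilon_k/2$ for large $C_1,C_2$, which we now fix.

*The number of labels.* Let $T$ be the length of a walk. Wald's identity gives $\lambda\,\mathbb ET=M\phi-1$. For positive drift, this yields $\mathbb ET\le2M$. For negative drift it yields $\mathbb ET\le\min\{2M,1/\bar\tau\}$, because $M\phi\ge\varrho^{-(M-1)}\ge1-2\bar\tau M$. For zero drift, $\mathbb ET=M-1$.

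Set $T=0$ outside $U$ and average over the drawn point. By (4) and Lemma 10(c),
$$\mathbb ET\lesssim MP(S)+\mathbb E\frac{\mathbb 1_U}{\bar\tau\vee\gamma}\lesssim\frac r\gamma G(\theta).$$

From any starting state, the expected length is at most $M^2$. To see this, note that the squared distance from the barrier behind the drift increases by at least one per step in expectation. The inequality $T^j\le j\sum_{i<T}(T-i)^{j-1}$ and the Markov property then give $\mathbb ET^j\le j!\,M^{2(j-1)}\,\mathbb ET$. Thus
$$\mathbb Ee^{T/(2M^2)}\le1+\mathbb ET/M^2.$$
So with probability at least $1-e^{-s}$, the walks at the $m$ points of Step 2 use at most
$$2m\,\mathbb ET+2M^2s\lesssim\gamma^{-2}G(\theta)(d+s)$$
labels. By a Chernoff bound, Step 4 uses $O(\gamma^{-2}(d+s))$ labels with probability at least $1-e^{-s}$.

The sum over stages is geometric. The total failure probability is at most $\delta/3+\sum_k4e^{-s_k}\le\delta$. $\square$

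## Appendix C. Proof of Theorem 6

We may assume that the learner never exceeds $n$ requests and never requests the same label twice. Put $r=a\varepsilon^\alpha$, $\gamma=\varepsilon/r$ and $d'=\lfloor d/2\rfloor$. If $\alpha<1/2$, we may take $\theta=1$.

### C.1. The Construction

Let $L=1+\lfloor\frac1{10}\log_2\theta\rfloor$ if $\alpha=1/2$, and let $L=1$ otherwise. Let $q_0$ be a large universal constant. For $l=1,\dots,L$, set
$$\theta_l=2^{1-l}\theta\ge\theta^{9/10},\qquad\tau_l=\frac{32q_0}{\alpha}\,\gamma\,\theta_l^{1/\nu},\qquad\kappa_l=\ln\frac{1+\tau_l}{1-\tau_l},$$
and choose a prime $q_l\in[q_0\theta_l^{1/\alpha},2q_0\theta_l^{1/\alpha}]$.

Since $\gamma=a^{-1/\alpha}r^{1/\nu}$, a small $c'$ ensures $\tau_l\le1/2$. Then $\tau_l\le\kappa_l\le3\tau_l$. For every $l$,
$$q_l/\kappa_l^2\asymp\gamma^{-2}\theta_l^{2-1/\alpha}\asymp\gamma^{-2}G(\theta)/L.\tag{5}$$

The space has $d'$ *blocks*, each containing one copy of the plane $\mathbb F_{q_l}^2$ for every $l$. The planes with index $l$ share mass $\theta_lr/2$ uniformly, and $\tau=\tau_l$ on them. One further point carries the remaining mass and has $\tau=1/2$.

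A *line* will mean one of the $q_l^2$ nonvertical lines of a plane. Each point lies on $q_l$ lines, and two lines share at most one point. A problem is specified by selecting at most one line in each block. We put $\mu=\tau$ on the selected lines and $\mu=-\tau$ elsewhere. Let $\mathcal F$ consist of the resulting functions $z^\star\circ\eta$.

These problems are admissible:

- Each block contributes VC dimension at most $2$, and $f(x)$ is determined by $x$ and its sign. So $\mathrm{vc}(\mathcal G_{\mathcal F})\le d$.
- We have $P(\mathrm{DIS}(\mathcal F))\le\theta r$.
- Let $t_0=a^{-1/\alpha}/\alpha$, which is at most $1/2$ because $a\ge3$. The construction gives $P(\tau\le t)\le(t/t_0)^\nu$ for all $t$. Therefore
$$\mathbb E[\tau\mathbb 1_A]\ge\int_0^{P(A)}t_0y^{1/\nu}dy=(P(A)/a)^{1/\alpha},$$
which is Condition 1.

Every line $v$ has $\mathbb E[\tau\mathbb 1_v]\ge8\varepsilon/d'$.

### C.2. The Confidence Term

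For each $l$ and $i\in\mathbb F_{q_l}$, compare two problems. The first selects no lines. The second selects the $i$th horizontal line of plane $l$ in every block. No classifier has excess error at most $\varepsilon$ in both.

By the Bretagnolle–Huber inequality [20, Lemma 2.6], the divergence from the first transcript law to the second is at least $\ln(1/(4\delta))$. This divergence equals $\tau_l\kappa_l$ times the expected number of requests on those lines in the first problem. The sets of lines are disjoint for distinct $(l,i)$. Summing and using (5) gives
$$n\gtrsim\gamma^{-2}G(\theta)\,\mathrm{Log}(1/\delta).\tag{6}$$

### C.3. The Dimension Term

We treat both parts together. For part (ii) we may assume $\mathrm{Log}(1/\delta)\le d\,\mathrm{Log}\,\theta$, since otherwise (6) suffices. We may also assume that $\theta$ exceeds a constant depending on $\alpha$ and $c''$, since otherwise part (i) suffices.

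*Reduction to one block.* Independently in each block, choose a plane uniformly and then select a uniformly random line of it. Say the output *finds* a line $v$ of plane $l$ if its positive set in that plane differs from $v$ in fewer than $q_l/2$ points. An output finds at most one line per plane.

Each selected line that is not found costs excess error at least $4\varepsilon/d'$. So a successful output finds at least three quarters of the selected lines. Let $\bar n=10n/d'$. Since $\frac34\cdot\frac78-\frac1{10}>\frac12$, there is a block in which, with probability at least $1/2$, the line is found using at most $\bar n$ requests in that block.

Fix the lines of the other blocks so that this remains true. Halt the learner whenever it would exceed $\bar n$ requests in the block. Let $\mathbb P_v$ be the law when $v$ is selected in this block, and $\mathbb P_0$ the law when nothing is selected there. Then
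$$\frac1L\sum_l\frac1{q_l^2}\sum_{v\text{ in plane }l}\mathbb P_v(v\text{ is found})\ge\frac12.\tag{7}$$

*One plane.* Fix $l$, and write $q=q_l$ and $\kappa=\kappa_l$. Let $n_l$ be the number of requests in this plane. For a set $A$ of its points, let $\Lambda_A(t)$ be the product of $e^{\kappa Y}$ over the labels received in $A$ during the first $t$ requests. Then $\Lambda_v$ is the likelihood ratio of $\mathbb P_v$ to $\mathbb P_0$. The pool and the learner's random bits are regarded as known at time $0$.

Set $\bar\Lambda=\sqrt{q_0}$ for part (i), and $\bar\Lambda=\sqrt q$ for part (ii). Let $T_v$ be the first time at which $\Lambda_v>\bar\Lambda$ or, for part (ii) only, $|\ln\Lambda_x|>48$ for some $x\in v$. Let $n_v$ count the requests on $v$ up to and including time $T_v$. A change of measure gives
$$\mathbb P_v(v\text{ is found})\le\mathbb P_v(T_v<\infty)+\bar\Lambda\,\mathbb P_0(v\text{ is found}).\tag{8}$$

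Under $\mathbb P_v$, the stopped value of $\ln\Lambda_v$ is $\kappa\tau_ln_v$ plus a martingale with second moment at most $\kappa^2\mathbb E_vn_v$. Its positive part therefore has mean at most $1+2\kappa^2\mathbb E_vn_v$. So the first stopping rule is triggered with probability at most
$$(1+2\kappa^2\mathbb E_vn_v)/\ln\bar\Lambda.$$

We next bound the probability of the second rule, which is where the pool size enters. A point of the plane has mass $\pi=\theta_lr/(2d'q^2)$. Since $q\lesssim\theta^2$ and $\theta$ is large,
$$u\pi\kappa^2\lesssim c''\sqrt\theta\,\mathrm{Log}(\theta)/\theta_l,\qquad\text{and hence}\qquad u\pi\kappa^2\le q^{-1/8}.$$
Let $\rho=(\ln q)/24\ge1$ and
$$\varphi=\cosh(\rho\kappa)+\tau_l\sinh(\rho\kappa)\le1+2\kappa^2e^{3\rho}.$$
Let $j_x(t)$ be the number of pool points at $x$ not yet queried at time $t$. For $x\in v$, each of the two processes $\Lambda_x(t)^{\pm\rho}\varphi^{j_x(t)}$ is a $\mathbb P_v$-supermartingale. Its initial mean is at most $e^{u\pi(\varphi-1)}\le e^2$. By Ville's maximal inequality, $|\ln\Lambda_x|$ ever exceeds $48$ with probability at most $2e^2q^{-2}$. So the second rule is triggered with probability at most $2e^2/q$.

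Now average (8) over $v$, using $\sum_v\mathbb P_0(v\text{ is found})\le1$. For large $q_0$,
$$\frac1{q^2}\sum_v\mathbb P_v(v\text{ is found})\le\frac14+\frac{2\kappa^2}{q^2\ln\bar\Lambda}\sum_v\mathbb E_vn_v.\tag{9}$$

*The learner cannot concentrate on the selected line.* Let $x_t$ be the location of the $t$th request. Another change of measure gives
$$\sum_v\mathbb E_vn_v=\mathbb E_0\sum_{t:\,x_t\text{ in the plane}}\ \sum_{v\ni x_t}\Lambda_v(t-1)\,\mathbb 1\{t\le T_v\}.\tag{10}$$
The inner sum is at most $q\bar\Lambda$. For part (i), this is $O(q)$.

For part (ii), let $R=e^{48}\sqrt q$. The sets $v\setminus x$, for lines $v$ through $x$, are disjoint. Each request therefore changes at most one factor of
$$M_x(t)=\prod_{v\ni x}\big(1+\Lambda_{v\setminus x}(t)/R\big).$$
So $M_x$ is a $\mathbb P_0$-martingale, with $M_x(0)\le e^{q/R}$. By Ville's inequality, $M_x(t)\le e^{2q/R}$ for all $x$ and $t$, except with probability $q^2e^{-q/R}\le q^{-2}$.

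Suppose this bound holds. Since $\ln(1+y)\ge y/2$ on $[0,1]$,
$$\sum_{v\ni x}\Lambda_{v\setminus x}\,\mathbb 1\{\Lambda_{v\setminus x}\le R\}\le4q.$$
When $t\le T_v$ and $x\in v$, at time $t-1$ we have $\Lambda_{v\setminus x}\le R$ and $\Lambda_v\le e^{48}\Lambda_{v\setminus x}$. So the inner sum in (10) is at most $4e^{48}q$. The exceptional event contributes at most $q^{3/2}\bar n\,q^{-2}$ to (10). Since $L\le q$, both parts give
$$\sum_v\mathbb E_vn_v\lesssim q\,(\mathbb E_0n_l+\bar n/L).$$

Insert this in (9) and average over $l$. Using (5), (7) and $\sum_ln_l\le\bar n$, we obtain
$$\bar n\gtrsim\gamma^{-2}G(\theta)\min_l\ln\bar\Lambda.$$
The minimum is at least a positive constant for part (i), and is $\gtrsim\mathrm{Log}\,\theta$ for part (ii). Since $n=d'\bar n/10$, combining this with (6) proves both parts. $\square$

## Appendix D. Proof of Theorem 8

*Pointwise inequalities.* Let $A(z)=(\ell(z)+\ell(-z))/2-\ell(0)$, which is nonnegative by convexity. The conditional excess surrogate risk of the value $z$ at $x$ is
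$$e(z)=\psi(\tau)+A(z)-\mu B(z)\ge0.$$
Since this holds for every $\mu\in[-1,1]$, we have $t|B(z)|\le A(z)+\psi(t)$ for $t\in[0,1]$. Also $\psi(t)/t$ is nondecreasing, because $\psi$ is convex and $\psi(0)=0$. For values $z$ taken by $\mathcal F$, we claim
$$e(z)\ge\psi(\tau)\ \text{ if }z\mu\le0,\qquad e(z)\ge\psi(\tau)-\tau|B(z)|,\qquad\tau|B(z)|\lesssim e(z)+\psi(\tau).\tag{11}$$
The first inequality holds because a convex calibrated loss has $\ell'(0)<0$ [4]. The second uses $A\ge0$. For the third, if $\tau\le1/2$ then $A(z)\ge2\tau|B(z)|-\psi(2\tau)$, and $\psi(2\tau)\lesssim\psi(\tau)$. If $\tau>1/2$, it follows from $|B|\le\bar\ell$.

*One step.* Let $U_j$ be the value of $U$ at the start of step $j$, and put $\mathcal R_j(f)=\mathbb E[e(f)\mathbb 1_{U_j}]$. Take $C_1$ large enough that every $\Gamma_j\le1$.

Apply Condition 2 to the function equal to $f$ on $U_j$ and to $f^\star$ elsewhere. For $i\ge0$, it shows that Lemma 9 applies to $\{f:\mathcal R_j(f)\le2^i\Gamma_j\}$ with $\sigma^2=b(2^i\Gamma_j)^\beta$ and $\chi=(\bar\ell/\Gamma_j)^2$.

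We have $\Gamma_j\gtrsim\Psi/C_1$, and the algorithm has $O(\mathrm{Log}^2(1/\Psi))$ steps in all. Give level $i$ of each step a share of the failure probability proportional to $2^{-i}$. For $C_2$ large relative to $C_1$, the deviation at level $i$ is then at most $2^i\Gamma_j/8$. So with probability at least $1-\delta/2$, in every step,
$$\big|\hat R(f)-\hat R(f^\star)-\mathcal R_j(f)\big|\le(\mathcal R_j(f)+\Gamma_j)/4\qquad\text{for all }f\in\mathcal F.$$
On this event $f^\star$ is never removed, and every survivor of step $j$ has $\mathcal R_j(f)\le2\Gamma_j$.

*Accuracy.* Let $f$ survive stage $k$. It has the correct sign almost everywhere outside $U_0$. At a point of $U_j\setminus U_{j+1}$ where its sign is wrong, (11) gives
$$\tau\omega_j/2\le\tau|B(\hat f_j)|\lesssim e(\hat f_j)+e(f).$$
So $U_j\setminus U_{j+1}$ contributes $O(\Gamma_j/\omega_j)$ to $\mathcal E(f)$.

In $U_{J+1}$, the points with $\tau\le2^{-J}\le\gamma$ contribute at most $\gamma r=\varepsilon_k$. At the other points of $U_{J+1}$, a wrong sign implies $e(f)\ge\psi(\tau)\ge\tau\omega_J$, so they contribute at most $2\Gamma_J/\omega_J$. Hence
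$$\mathcal E(f)\le\varepsilon_k+O(\varepsilon_k/C_1)\le2\varepsilon_k$$
for large $C_1$. For $k=K$ this is the required accuracy. By Lemma 10(b), it also gives $P(U_0)\le4\theta r$ in every stage.

*The number of labels.* Let $j<J$. At a point of $U_{j+1}$ with $\tau>2^{-j}$, (11) gives
$$e(\hat f_j)\ge\tau\omega_j/2\ge2^{-j}\omega_j/2.$$
These points therefore have mass at most $4\cdot2^j\Gamma_j/\omega_j\le2^j\varepsilon_k\le r$. Write $i=J-j$. Together with Lemma 10(a), this yields
$$P(U_j)\lesssim r\min\{\theta,2^{i\nu}\}\qquad(0\le j\le J).$$
For $j=0$ we have used $1\le r\gamma^{-\nu}$.

Let $\Psi_k=\varepsilon_k\gamma_k^{p-1}$. Then $\Gamma_j\asymp\Psi_k2^{i(p-1)}(i+2)^{-2}$, so step $j$ draws
$$m\lesssim b\,\Psi_k^{\beta-2}N\,(i+2)^42^{-i\zeta}$$
points. Summing over $i$ and $k$ gives the bound on $u$.

The sum of $mP(U_j)$ over the steps of stage $k$ is at most a constant times
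$$r_kb\,\Psi_k^{\beta-2}N\sum_{i\ge0}(i+2)^42^{-i\zeta}\min\{\theta,2^{i\nu}\}.$$
The last sum is $O(1)$ if $\zeta>\nu$, and is $O(\theta^{1-\zeta/\nu}\mathrm{Log}^5\theta)$ otherwise. The factor $r_k\Psi_k^{\beta-2}$ grows geometrically in $k$, so the last stage dominates.

By the martingale form of the Chernoff bound, with probability at least $1-\delta/2$ the number of requests is at most $2\sum mP(U_j)+\ln(2/\delta)$, where the sum runs over all steps. This gives the stated bound on $n$. $\square$
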